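\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{{\rm cl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hardy-Lieb-Thirring inequalities with the semiclassical constant]
{Hardy-Lieb-Thirring inequalities with the semiclassical constant
and Wigner's quantum correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one third of the critical Hardy weight, and no more, can be
subtracted from the Laplacian without changing the sharp constant in the
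Golden-Thompson bound on the partition function. For every larger
subcritical fraction we find the best constant that is valid for all Hardy
weights. The sharp Lieb-Thirring inequalities with $\gamma\geq3/2$ and
$d\geq3$ also keep their constants when an explicit fraction is subtracted,
and this fraction is asymptotically optimal for large $\gamma$ or large $d$.
Arbitrary magnetic fields are allowed. For fractional powers of the
Laplacian, by contrast, no positive fraction is admissible. As an
application, the effective potential in Wigner's expansion of 1932 is shown
to give an upper bound on the quantum partition function for all values of
Planck's constant and of the temperature.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

This paper concerns the effect of a Hardy weight on the sharp constants in
semiclassical spectral inequalities. We shall see that for the Laplacian
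there is no effect at all up to a positive threshold, which we determine
exactly in the case of the partition function. The same result turns the
first quantum correction of classical statistical mechanics into an
inequality.

We start from three known facts, writing $D=-i\nabla$ and
$t_\pm=\max\{\pm t,0\}$. Hardy's inequality says that for $d\geq3$
\begin{equation}\label{hardy}
\int_{\R^d}w_{\rm H}|u|^2\,dx\leq\int_{\R^d}|\nabla u|^2\,dx,
\qquad w_{\rm H}(x):=\frac{(d-2)^2}{4|x|^2}.
\end{equation}

Next, the Lieb-Thirring (LT) inequality \cite{LT} holds for $\gamma\geq3/2$
and any vector potential $A$ in the form
\begin{equation}\label{lt}
\tr\big((D-A)^2+V\big)_-^\gamma
\leq L^\cl_{\gamma,d}\int_{\R^d}V_-^{\gamma+d/2}\,dx,
\qquad
L^\cl_{\gamma,d}:=\frac{(4\pi)^{-d/2}\,\Gamma(\gamma+1)}{\Gamma(\gamma+1+d/2)}.
\end{equation}
This is due to Laptev and Weidl \cite{LW}, and to \cite{LT,AL} for $d=1$.
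By Weyl's law the semiclassical constant $L^\cl_{\gamma,d}$ cannot be
lowered.

Finally, if $V$ is replaced by $V-\mu$ and \eqref{lt} is integrated against
$e^{-\mu}d\mu$, one obtains the bound of Golden, Symanzik and Thompson
\cite{Go,Sy,Th},
\begin{equation}\label{gt}
\tr\exp\big(-(D-A)^2-V\big)\leq(4\pi)^{-d/2}\int_{\R^d}e^{-V}\,dx.
\end{equation}
We regard it as the case $\gamma=\infty$ of \eqref{lt}.

Ekholm and Frank \cite{EF} found that an LT inequality survives the
subtraction of $w_{\rm H}$ from $-\Delta$. Frank, Lieb and Seiringer
\cite{FLS} proved this with magnetic fields and for the fractional powers
$|D-A|^{2s}$; see also \cite{F}. These proofs do not give sharp constants.
In the discussion of \cite{FLS} the constants are allowed to change, both
because of the Hardy weight and because of the magnetic field.

We ask how large a multiple $c\,w_{\rm H}$ can be subtracted in \eqref{lt}
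and \eqref{gt} with \emph{no} change of the right side. For \eqref{gt} the
answer is $c=1/3$, in every dimension $d\geq3$ and with or without a field.
For \eqref{lt} the threshold is positive and lies between two explicit
numbers, both of which tend to $1/3$ as $\gamma\to\infty$ or $d\to\infty$.
For the fractional operators of \cite{FLS} the threshold is zero.

Our inequalities hold for every weight that satisfies \eqref{hardy}, and
this freedom leads to the application. Wigner \cite{W} and Kirkwood
\cite{K} computed the term of order $\hbar^2$ by which the two sides of
\eqref{gt} differ. Feynman's variational bound \cite{FH} is a \emph{lower}
bound on the partition function that reproduces this term. We obtain an
\emph{upper} bound that reproduces it too. We have not found such a bound in
the literature.

There has been much recent progress on sharp LT constants without a Hardy
weight. They are now known on the line \cite{RS,OAI}, in the plane for
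small $\gamma$ \cite{FI}, and for $\gamma\geq1$ in all sufficiently high
dimensions \cite{CDL}. The last work, like ours, refines the dimensional
lifting of \cite{LW}. None of these results is used below. Gradient terms
occur in the kinetic energy inequalities of \cite{N,SS}, where they are
errors. In our inequalities the gradient term has the favorable sign.

The method builds on Stubbe's proof \cite{St} of \eqref{lt} for
$\gamma\geq2$. He used the sum rules of \cite{HS} to show that the
normalized trace is monotone in Planck's constant. Our addition is to keep
the remainder in this monotonicity formula and to compare it with a Fisher
information. The comparison loses nothing for the exponential function, and
the remainder then pays for the Hardy weight along the whole flow.

We should say what is not achieved. We do not find the sharp constants at
the critical coupling $c=1$, and we prove nothing about the LT conjecture
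for $\gamma=1$, $d=3$, which remains the central problem of the subject. For
finite $\gamma$ our two bounds on the threshold do not coincide.

\section{Main Results}

\subsection{Hardy-Lieb-Thirring inequalities with sharp constants}

Let $d\geq1$. A real function $w\in L^1_{\rm loc}(\R^d)$ is called a
\emph{Hardy weight} if
\begin{equation}\label{eq:weight}
\int_{\R^d}w|u|^2\,dx\leq\int_{\R^d}|\nabla u|^2\,dx,
\qquad u\in C_0^\infty(\R^d).
\end{equation}
It may change sign. By mollification, \eqref{eq:weight} extends to Lipschitz
functions of compact support. If $w$ is a Hardy weight, then so are
$\lambda w$ for $0\leq\lambda\leq1$ and $\lambda^2w(\lambda\,\cdot)$ for
$\lambda>0$. Expanding $\int|\nabla u+gu|^2\,dx\geq0$ shows that
\begin{equation}\label{eq:wg}
w_g:=\dv g-|g|^2
\end{equation}
is a Hardy weight for every $g\in C^1(\R^d,\R^d)$.

Throughout, $A\in L^2_{\rm loc}(\R^d,\R^d)$ and
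$V\in L^1_{\rm loc}(\R^d,\R)$. We understand $H=(D-A)^2-cw+V$ as a quadratic
form on $C_0^\infty(\R^d)$, with values $H[u]$. For $F(\lambda)=e^{-\lambda}$
or $F(\lambda)=\lambda_-^\gamma$ we put
\begin{equation}\label{eq:deftrace}
\tr F(H):=\sup_E\sum_jF(\mu_j).
\end{equation}
Here $E$ runs through the finite-dimensional subspaces of $C_0^\infty(\R^d)$,
and the $\mu_j$ are the eigenvalues of the form restricted to $E$. If the
form is semibounded and closable, then by the min-max principle this is the
usual trace for the operator generated by its closure.

For $y>0$ let
\begin{equation}\label{eq:ab}
a(y):=y\tanh y,\qquad b(y):=y\coth y-1.
\end{equation}
The quotient $b/a$ increases strictly from $1/3$ to $1$; see
Lemma~\ref{tangent}. We can therefore define a continuous function $K$ on
$[0,1)$ by
\begin{equation}\label{eq:K}
K(c):=1\quad\text{if }c\leq\frac13,\qquad
K(c):=\frac{\sqrt{a(y)}\;e^{b(y)}}{\sinh y}\quad\text{if }c=\frac{b(y)}{a(y)}.
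\end{equation}

\begin{theorem}[{\bf Sharp Hardy-Golden-Thompson inequality}]\label{main}
Let $d\geq1$ and $0\leq c<1$. For every Hardy weight $w$ and all $A$ and $V$,
\begin{equation}\label{eq:main}
\tr\exp\big(-(D-A)^2+cw-V\big)
\leq K(c)^d\,(4\pi)^{-d/2}\int_{\R^d}e^{-V}\,dx.
\end{equation}
No smaller constant is valid for all $w$ and $V$. For $c>1/3$ one has
$K(c)>1$, and equality occurs with $A=0$ and quadratic $w$ and $V$.
\end{theorem}

For moments of eigenvalues we need the numbers
\begin{equation}\label{eq:theta}
\vartheta(\gamma):=\frac{(\gamma-2)_+}{3(\gamma-1)},\qquad
\theta_{\gamma,d}:=\frac1d\sum_{k=0}^{d-1}\vartheta\Big(\gamma+\frac k2\Big).
\end{equation}

\begin{theorem}[{\bf Hardy-Lieb-Thirring inequalities}]\label{hlt}
Let $d\geq1$, $\gamma\geq3/2$ and $0\leq c\leq\theta_{\gamma,d}$. For every
Hardy weight $w$ and all $A$ and $V$,
\begin{equation}\label{eq:hlt}
\tr\big((D-A)^2-cw+V\big)_-^\gamma
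\leq L^\cl_{\gamma,d}\int_{\R^d}V_-^{\gamma+d/2}\,dx.
\end{equation}
\end{theorem}

Note that $\theta_{\gamma,d}>0$ as soon as $2\gamma+d>5$. This covers all
$\gamma\geq3/2$ if $d\geq3$.

We now specialize to the inverse square weight. For $d\geq3$ let
$c_{\gamma,d}$ be the supremum of those $c\in[0,1]$ for which \eqref{eq:hlt}
holds with $w=w_{\rm H}$, $A=0$ and all $V$. Define $c_{\infty,d}$ in the
same way, using \eqref{eq:main} with $K(c)$ replaced by $1$.

\begin{theorem}[{\bf The threshold}]\label{threshold}
\begin{enumerate}
\item Let $d\geq3$. Then $c_{\infty,d}=1/3$, and for $3/2\leq\gamma<\infty$
\begin{equation}\label{eq:threshold}
\theta_{\gamma,d}\leq c_{\gamma,d}\leq\frac{p-2}{3(p-1)},
\qquad p:=\gamma+\frac d2.
\end{equation}
\item Let $0<s<\min\{1,d/2\}$, and let $c>0$ be at most the sharp constant
in the inequality $(-\Delta)^s\geq c|x|^{-2s}$. Let $F(\lambda)=e^{-\lambda}$
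or $F(\lambda)=\lambda_-^\gamma$ with $\gamma>0$. Then there is a $V$ such
that
\[
\tr F\big((-\Delta)^s-c|x|^{-2s}+V\big)
>\iint F\big(|\xi|^{2s}+V(x)\big)\,\frac{dx\,d\xi}{(2\pi)^d}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $d$, \eqref{eq:threshold} gives
$c_{\gamma,d}=\frac13-\frac1{3\gamma}+O(\gamma^{-2})$. For fixed $\gamma$ it
gives $c_{\gamma,d}=\frac13+O(d^{-1}\log d)$. In the lowest case it reads
$1/27\leq c_{3/2,3}\leq1/6$.
\end{remark}

\subsection{The quantum correction to the partition function}

Write $h(D-A)^2+V=h\big((D-A)^2-\frac13w_g\big)+\big(V+\frac h3w_g\big)$.
After the change of variables $x\mapsto\sqrt h\,x$, Theorem~\ref{main} with
$c=1/3$ yields

\begin{corollary}[{\bf Wigner's correction as a bound}]\label{wigner}
For all $h>0$, $g\in C^1(\R^d,\R^d)$, $A$ and $V$,
\begin{equation}\label{eq:wigner}
\tr e^{-h(D-A)^2-V}\leq(4\pi h)^{-d/2}
\int_{\R^d}\exp\Big(-V-\frac h3\big(\dv g-|g|^2\big)\Big)\,dx.
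\end{equation}
In particular, if $V\in C^2(\R^d)$ and $\beta,\hbar>0$, then
\begin{equation}\label{eq:wigner2}
\tr e^{-\beta(\hbar^2(D-A)^2+V)}\leq(4\pi\beta\hbar^2)^{-d/2}
\int_{\R^d}e^{-\beta V_{\rm eff}}\,dx,
\end{equation}
where
\[
V_{\rm eff}:=V+\frac{\beta\hbar^2}6\Delta V
-\frac{\beta^2\hbar^2}{12}|\nabla V|^2.
\]
\end{corollary}

To obtain \eqref{eq:wigner2}, apply \eqref{eq:wigner} to the potential
$\beta V$ with $h=\beta\hbar^2$ and $g=\beta\nabla V/2$. The function
$V_{\rm eff}$ is the one whose Boltzmann factor reproduces, through order
$\hbar^2$, Wigner's expansion of the thermal density for $A=0$. There is no
error term in \eqref{eq:wigner2}, and the coefficients do not depend on $d$.
Hence the bound applies equally to any number of interacting
distinguishable particles. If $V$ is singular or grows so fast that the
right side of \eqref{eq:wigner2} diverges, one uses \eqref{eq:wigner} with a
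truncated $g$.

The dual form of Theorem~\ref{main} is a lower bound on the free energy in
terms of the density.

\begin{corollary}[{\bf Entropy inequality}]\label{entropy}
Let $u_1,\dots,u_N\in C_0^\infty(\R^d)$ be orthonormal, let $n_j>0$ with
$\sum_jn_j=1$, and put $\rho=\sum_jn_j|u_j|^2$. Then for $0\leq c<1$
\begin{equation}\label{eq:entropy}
\begin{split}
&\sum_jn_j\|(D-A)u_j\|^2+\sum_jn_j\log n_j\\
&\qquad\geq\int\rho\log\rho\,dx+c\int|\nabla\sqrt\rho|^2\,dx
+\frac d2\log\frac{4\pi}{K(c)^2}.
\end{split}
\end{equation}
\end{corollary}

For $c=1/3$ this says that the quantum free energy exceeds the classical one
by at least one third of the von Weizs\"acker term. As $c\to1$ one has
$K(c)\sqrt{1-c}\to2/e$. Thus, after scaling, the case $N=1$ contains the
sharp Euclidean logarithmic Sobolev inequality \cite[Thm.~8.14]{LL} as a
limit.

\subsection{Outline of the paper}

\begin{itemize}
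\item[$\bullet$] Section~\ref{sec:sum} relates the trace, the kinetic energy
and the expectation of $w_g$ to the matrix elements of the momentum.
\item[$\bullet$] Section~\ref{sec:smooth} derives two monotonicity formulas.
They prove \eqref{eq:main} and \eqref{eq:hlt} on a cube, for smooth data and
$w=w_g$.
\item[$\bullet$] Section~\ref{sec:general} removes these restrictions and
proves Corollary~\ref{entropy}.
\item[$\bullet$] Section~\ref{sec:optimal} treats the optimality statements.
\end{itemize}

\section{A Sum Rule with Remainder}\label{sec:sum}

In this section $F(\lambda)$ is either $e^{-\lambda}$ or $\lambda_-^\gamma$
with $\gamma>2$, and $f:=-F'$.

\subsection{Auxiliary material}

For $\lambda,\mu\in\R$ we define
\begin{equation}\label{eq:means}
M:=\frac{f(\lambda)+f(\mu)}2,\qquad
t:=\frac{f(\lambda)-f(\mu)}{f(\lambda)+f(\mu)},\qquad
\bar f:=\frac{F(\lambda)-F(\mu)}{\mu-\lambda},
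\end{equation}
with $t:=0$ if $M=0$, and $\bar f:=f(\lambda)$ if $\lambda=\mu$. Thus
$\bar f$ is the mean value of $f$ between $\lambda$ and $\mu$. Convexity of
$f$ gives $\bar f\leq M$, and we need a quantitative form of this.

For the exponential, $t=\tanh((\mu-\lambda)/2)$, and therefore
\begin{equation}\label{eq:logmean}
\bar f=M\,\ell(t^2),\qquad
\ell(\sigma):=\frac{\sqrt\sigma}{\operatorname{artanh}\sqrt\sigma},
\qquad \ell(0):=1.
\end{equation}

\begin{lemma}\label{tangent}
The function $b/a$ is an increasing bijection from $(0,\infty)$ onto
$(1/3,1)$. Moreover $b'>0$, and for $y>0$ and $0\leq\sigma<1$
\begin{equation}\label{eq:tangent}
a'(y)-b'(y)\,\sigma\geq\frac{2y\,a(y)}{\sinh^2y}\,\ell(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
A theorem of Kaluza \cite{Ka} states that if $(q_n)_{n\geq0}$ is positive
and log-convex with $q_0=1$, then all Taylor coefficients of
$1/\sum_nq_n\sigma^n$ after the constant one are non-positive. It applies to
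$1/\ell(\sigma)=\sum_n\sigma^n/(2n+1)$, which has no zeros in the unit disc.
Hence
\[
\ell(\sigma)=1-\frac\sigma3-\frac{4\sigma^2}{45}-\sum_{n\geq3}r_n\sigma^n,
\qquad r_n\geq0.
\]
So $\ell$ is concave, and $(1-\ell(\sigma))/\sigma$ increases strictly from
$1/3$ to $1$ on $(0,1)$. At $\sigma_0=\tanh^2y$ we have
$\ell(\sigma_0)=y^{-1}\tanh y$, and this quotient equals $b(y)/a(y)$. This
proves the first assertion.

Next,
\[
a'(y)=\tanh y+\frac y{\cosh^2y},\qquad
b'(y)=\frac{\sinh y\cosh y-y}{\sinh^2y}>0,
\]
and differentiation of $\ell(\tanh^2y)=y^{-1}\tanh y$ gives
\[
\ell'(\sigma_0)=-\frac{\sinh y\cosh y-y}{2y\,a(y)}.
\]
At $\sigma=\sigma_0$ both sides of \eqref{eq:tangent} thus have the value
$2y/\cosh^2y$ and the slope $-b'(y)$. The inequality follows from the
concavity of $\ell$.
\end{proof}

\begin{lemma}\label{power}
If $F(\lambda)=\lambda_-^\gamma$ with $\gamma>2$, then
$\bar f\leq M\big(1-\vartheta(\gamma)t^2\big)$.
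\end{lemma}

\begin{proof}
By symmetry, and apart from trivial cases, we may assume $\lambda<\mu$ and
$\lambda<0$. Replacing a positive $\mu$ by $0$ increases $\bar f$ and changes
neither $M$ nor $t$. By continuity it therefore suffices to treat
$\lambda<\mu<0$, where $0<t<1$.

Let $\kappa=(\gamma-2)/(\gamma-1)=3\vartheta(\gamma)\in(0,1)$. We parametrize
$[\lambda,\mu]$ by $z\in[-1,1]$ through $f=M(1+tz)$. Lebesgue measure becomes
a multiple of $(1+tz)^{-\kappa}dz$, so
\[
\frac{\bar f}M=1+t\,
\frac{\int_{-1}^1z(1+tz)^{-\kappa}\,dz}{\int_{-1}^1(1+tz)^{-\kappa}\,dz}.
\]
Put $q_n=2t^{2n}\,\Gamma(\kappa+2n)/(\Gamma(\kappa)(2n+1)!)>0$. By the
binomial series the denominator is $\sum_{n\geq0}q_n$, and the numerator is
\[
-t\sum_{n\geq0}\frac{\kappa+2n}{3+2n}\,q_n
\leq-\frac{\kappa t}3\sum_{n\geq0}q_n.\qedhere
\]
\end{proof}

\subsection{Matrix elements of the momentum}

Let $Q\subset\R^d$ be an open cube with sides parallel to the axes, and let
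$A$, $U$ and $g$ be smooth and real on $\R^d$. We abbreviate
\[
P_\nu:=D_\nu-A_\nu,\qquad w_\nu:=\partial_\nu g_\nu-g_\nu^2,
\qquad\text{so that}\quad w_g=\sum_{\nu=1}^dw_\nu.
\]
For $h_1,\dots,h_d>0$ consider $H=\sum_\nu h_\nu P_\nu^2+U$ in $L^2(Q)$, with
form domain $H_0^1(Q)$. Let $(u_j)$ be an orthonormal basis of
eigenfunctions, with eigenvalues $e_j$, and put $\rho=\sum_jf(e_j)|u_j|^2$.
The quantities \eqref{eq:means} at $(\lambda,\mu)=(e_j,e_k)$ are denoted by
$M_{jk}$, $t_{jk}$ and $\bar f_{jk}$. Scalar products are linear in the
second argument.

\begin{proposition}\label{sumrule}
Fix $\nu$ and let $P_{jk}=(u_j,P_\nu u_k)$. Then
\begin{align}
\sum_jf(e_j)\|P_\nu u_j\|^2&=\sum_{j,k}M_{jk}|P_{jk}|^2,\label{eq:s1}\\
\tr F(H)&=2h_\nu\sum_{j,k}\bar f_{jk}|P_{jk}|^2,\label{eq:s2}\\
\int_Q\rho\,w_\nu\,dx&\leq\sum_{j,k}M_{jk}t_{jk}^2|P_{jk}|^2.\label{eq:s3}
\end{align}
\end{proposition}

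Identity \eqref{eq:s2} is a sum rule of the kind used in \cite{HS,St}. The
right side of \eqref{eq:s3} is a quantum Fisher information, and
\eqref{eq:s3} is a version of the quantum Cram\'er-Rao inequality
\cite{He,BC}.

\begin{proof}
We have $\|P_\nu u_j\|^2\leq C(1+|e_j|)$, and the eigenvalues grow like a
power of their index. Together with the Schwarz inequality, this makes all
the double sums below absolutely convergent. Equation \eqref{eq:s1} is
Parseval's identity, symmetrized in $j$ and $k$.

Let $x_{kj}=(u_k,x_\nu u_j)$. Multiplication by $x_\nu$ preserves $H_0^1(Q)$,
the operator $P_\nu$ is symmetric on this space, and
$P_\nu(x_\nu u)=x_\nu P_\nu u-iu$. Hence the sesquilinear form of $H$
satisfies
\begin{align*}
H[v,x_\nu u]-H[x_\nu v,u]&=-2ih_\nu(v,P_\nu u),\\
H[x_\nu u,x_\nu u]-\re H[x_\nu^2u,u]&=h_\nu\|u\|^2.
\end{align*}
For eigenfunctions these identities become
\[
(e_k-e_j)x_{kj}=-2ih_\nu P_{kj},\qquad
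\sum_k(e_k-e_j)|x_{kj}|^2=h_\nu.
\]
We multiply the second one by $F(e_j)$, sum over $j$, symmetrize, and insert
the first one. The result is
\[
h_\nu\tr F(H)=\frac12\sum_{j,k}\bar f_{jk}(e_k-e_j)^2|x_{kj}|^2
=2h_\nu^2\sum_{j,k}\bar f_{jk}|P_{jk}|^2,
\]
which is \eqref{eq:s2}.

Finally, let $g_{jk}=(u_j,g_\nu u_k)$. For $u\in H_0^1(Q)$,
\[
\int_Q|u|^2\,\partial_\nu g_\nu\,dx=i(P_\nu u,g_\nu u)-i(g_\nu u,P_\nu u).
\]
Since $f(e_j)-f(e_k)=2M_{jk}t_{jk}$, it follows that
\[
\int_Q\rho\,\partial_\nu g_\nu\,dx=2i\sum_{j,k}M_{jk}t_{jk}P_{jk}g_{kj}
\leq\sum_{j,k}M_{jk}\big(t_{jk}^2|P_{jk}|^2+|g_{jk}|^2\big).
\]
By Parseval's identity $\sum_{j,k}M_{jk}|g_{jk}|^2=\int_Q\rho\,g_\nu^2\,dx$,
and \eqref{eq:s3} follows.
\end{proof}

\section{Proof of the Inequalities for Smooth Data}\label{sec:smooth}

We keep the notation of the previous section. All operators act in $L^2(Q)$
with Dirichlet boundary conditions.

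The families of operators below depend analytically on a real parameter, in
the sense of forms on the fixed domain $H_0^1(Q)$. Their eigenvalues and
eigenfunctions can be chosen analytic \cite[Ch.~VII, \S4]{Kato}, and
$e_j'=H'[u_j]$, where the prime denotes the derivative in the parameter.
Locally uniformly, $|e_j'|\leq C(1+|e_j|)$. We may therefore differentiate
term by term:
\begin{equation}\label{eq:derivative}
\big(\tr F(H)\big)'=-\sum_jf(e_j)\,H'[u_j].
\end{equation}

\subsection{The partition function}

\begin{proposition}\label{smoothgt}
For $1/3<c<1$,
\[
\tr\exp\big(-(D-A)^2+cw_g-U\big)\leq K(c)^d(4\pi)^{-d/2}\int_Qe^{-U}\,dx.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $\tau>0$ and set
\[
H_y:=\tau\big(a(y)(D-A)^2-b(y)w_g\big)+U,\qquad Z(y):=\tr e^{-H_y}.
\]
We apply Proposition~\ref{sumrule} with $h_\nu=\tau a$, and write $P^\nu_{jk}$
for the matrix elements in direction $\nu$. By \eqref{eq:derivative},
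\eqref{eq:s1}, \eqref{eq:s3} and $b'>0$,
\[
-Z'\geq\tau\sum_\nu\sum_{j,k}M_{jk}\big(a'-b't_{jk}^2\big)|P^\nu_{jk}|^2.
\]
By \eqref{eq:tangent}, \eqref{eq:logmean} and \eqref{eq:s2}, the right side
is at least
\[
\frac{2y\,\tau a}{\sinh^2y}\sum_\nu\sum_{j,k}\bar f_{jk}|P^\nu_{jk}|^2
=\frac{y\,d}{\sinh^2y}\,Z.
\]
Since $(\log\sinh y-b(y))'=y/\sinh^2y$, we conclude that
\begin{equation}\label{eq:monotone}
y\mapsto\big(e^{-b(y)}\sinh y\big)^d\,Z(y)\quad\text{is non-increasing.}
\end{equation}

\emph{Step 2.} Inequality \eqref{gt} holds for the Dirichlet problem with the
integral restricted to $Q$, as one sees by letting the potential tend to
$+\infty$ outside $Q$. Therefore
\[
Z(y)\leq\big(4\pi\tau a(y)\big)^{-d/2}\,e^{\tau b(y)\sup_Q|w_g|}
\int_Qe^{-U}\,dx.
\]
As $y\to0$ we have $b(y)\to0$ and $\sinh^2y/a(y)\to1$. So
\eqref{eq:monotone} implies, for all $y>0$,
\[
Z(y)\leq\Big(\frac{e^{b(y)}}{\sinh y}\Big)^d(4\pi\tau)^{-d/2}
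\int_Qe^{-U}\,dx.
\]
Now choose $y$ with $b(y)/a(y)=c$, and then $\tau=1/a(y)$.
\end{proof}

\subsection{Moments of eigenvalues}

We use the operator-valued inequality of Laptev and Weidl \cite{LW}. If
$\gamma\geq3/2$, $h>0$, and $W$ is a measurable family of non-negative
compact operators on a separable Hilbert space, then
\begin{equation}\label{eq:lw}
h^{1/2}\tr\Big(-h\frac{d^2}{dx^2}-W\Big)_-^\gamma
\leq L^\cl_{\gamma,1}\int_\R\tr W(x)^{\gamma+1/2}\,dx.
\end{equation}

\begin{proposition}\label{smoothlt}
For $\gamma\geq3/2$,
\[
\tr\big((D-A)^2-\theta_{\gamma,d}\,w_g+U\big)_-^\gamma
\leq L^\cl_{\gamma,d}\int_QU_-^{\gamma+d/2}\,dx.
\]
\end{proposition}

\begin{proof}
Let $\vartheta_\nu=\vartheta(\gamma+(\nu-1)/2)$. We first prove
\begin{equation}\label{eq:ordered}
\tr\Big(\sum_{\nu=1}^d(P_\nu^2-\vartheta_\nu w_\nu)+U\Big)_-^\gamma
\leq L^\cl_{\gamma,d}\int_QU_-^{\gamma+d/2}\,dx
\end{equation}
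for all $\gamma\geq3/2$, by induction on $d$. For $d=0$ the operator is a
number and there is nothing to prove.

\emph{Step 1.} For $h>0$ let
\[
H_h:=h(P_1^2-\vartheta_1w_1)+\sum_{\nu\geq2}(P_\nu^2-\vartheta_\nu w_\nu)+U,
\qquad S(h):=\tr(H_h)_-^\gamma.
\]
Suppose that $\gamma>2$. Proposition~\ref{sumrule} with $\nu=1$,
\eqref{eq:derivative} and Lemma~\ref{power} give
\[
-S'(h)\geq\sum_{j,k}M_{jk}\big(1-\vartheta_1t_{jk}^2\big)|P_{jk}|^2
\geq\sum_{j,k}\bar f_{jk}|P_{jk}|^2=\frac{S(h)}{2h}.
\]
Hence
\begin{equation}\label{eq:monotone2}
S(1)\leq h^{1/2}S(h),\qquad0<h\leq1.
\end{equation}

\emph{Step 2.} After a smooth gauge transformation we may assume $A_1=0$.
Write $Q=I\times Q'$. For $x_1\in I$ let $T(x_1)$ be the Dirichlet operator
$\sum_{\nu\geq2}(P_\nu^2-\vartheta_\nu w_\nu)+U$ in $L^2(Q')$, and put
$C=\vartheta_1\sup_Q|w_1|$. The operators $W(x_1)=(T(x_1)-Ch)_-$ have finite
rank and depend continuously on $x_1$. In the sense of forms,
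$H_h\geq-h\partial_1^2-W(x_1)$. We extend functions and $W$ by zero outside
$I$ and apply \eqref{eq:lw}. The induction hypothesis, with exponent
$\gamma+1/2$, applies to $T(x_1)-Ch$. Since
$L^\cl_{\gamma,1}L^\cl_{\gamma+1/2,d-1}=L^\cl_{\gamma,d}$, we obtain
\[
h^{1/2}S(h)\leq L^\cl_{\gamma,d}\int_Q(U-Ch)_-^{\gamma+d/2}\,dx.
\]
If $\gamma\leq2$, then $C=0$ and we take $h=1$. If $\gamma>2$, we use
\eqref{eq:monotone2} and let $h\to0$. This proves \eqref{eq:ordered}.

\emph{Step 3.} The coordinates can be treated in any order, so
\eqref{eq:ordered} remains true if the coefficients $\vartheta_\nu$ are
permuted cyclically. The trace is a convex function of the potential. The
average of $\sum_\nu\vartheta_\nu w_\nu$ over the $d$ cyclic permutations is
$\theta_{\gamma,d}\,w_g$, and the proposition follows.
\end{proof}

\section{Extension to General Weights and Fields}\label{sec:general}

A general Hardy weight need not be approximated by weights of the form
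$w_g$. It is enough to dominate its expectation in one state at a time.

Let $\rho=\sum_jn_j|u_j|^2$ be a finite sum with $n_j\geq0$ and
$u_j\in C_0^\infty(\R^d)$. Then $\sqrt\rho$ is Lipschitz and has compact
support. For $\eps>0$ the vector field $g_\eps=-\nabla\rho/(2(\rho+\eps))$ is
smooth, and
\[
\int\rho\,w_{g_\eps}\,dx
=\int\Big(\frac1{2(\rho+\eps)}-\frac\rho{4(\rho+\eps)^2}\Big)|\nabla\rho|^2\,dx
\geq\int\frac{|\nabla\rho|^2}{4(\rho+\eps)}\,dx.
\]
By monotone convergence and \eqref{eq:weight}, every Hardy weight $w$
satisfies
\begin{equation}\label{eq:dominate}
\liminf_{\eps\to0}\int\rho\,w_{g_\eps}\,dx
\geq\int|\nabla\sqrt\rho|^2\,dx\geq\int\rho\,w\,dx.
\end{equation}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem~\ref{hlt}]
Assume first that $1/3<c<1$ in the case of \eqref{eq:main}, and that
$c=\theta_{\gamma,d}$ in the case of \eqref{eq:hlt}. Both inequalities have
the form $\tr F(H)\leq\int G(V)\,dx$, where $F$ and $G$ are non-negative and
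convex and $H=(D-A)^2-cw+V$.

Fix a subspace $E$ as in \eqref{eq:deftrace}, with an orthonormal basis
$(u_j)$ such that $H[u_j]=\mu_j$. Put $n_j=-F'(\mu_j)\geq0$, and define
$\rho$ and $g_\eps$ as above. Let $Q$ be a cube containing the supports of
the $u_j$, and let $A_\eps$ and $V_\eps$ be mollifications of $A$ and $V$.
Consider the Dirichlet operator
\[
H_\eps=(D-A_\eps)^2-cw_{g_\eps}+V_\eps\qquad\text{in }L^2(Q).
\]
By Proposition~\ref{smoothgt} or \ref{smoothlt} and Jensen's inequality,
\[
\tr F(H_\eps)\leq\int_QG(V_\eps)\,dx\leq\int_{\R^d}G(V)\,dx.
\]
On the other hand, Jensen's inequality for the spectral measures of the
$u_j$ and the convexity of $F$ give
\[
\tr F(H_\eps)\geq\sum_jF(H_\eps[u_j])
\geq\sum_jF(\mu_j)-\sum_jn_j\big(H_\eps[u_j]-H[u_j]\big).
\]
Since $A_\eps\to A$ in $L^2(Q)$ and $V_\eps\to V$ in $L^1(Q)$, the last sum
equals $c\int\rho(w-w_{g_\eps})\,dx+o(1)$. Its upper limit is non-positive by
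\eqref{eq:dominate}. Thus $\sum_jF(\mu_j)\leq\int G(V)\,dx$, and we take the
supremum over $E$.

Smaller couplings follow by writing $cw=c'\cdot(c/c')w$ with $c'>c$, because
$(c/c')w$ is again a Hardy weight. In \eqref{eq:hlt} we take
$c'=\theta_{\gamma,d}$. In \eqref{eq:main} with $c\leq1/3$ we let
$c'\downarrow1/3$ and use $K(c')\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{entropy}]
By monotonicity and continuity in $c$ we may assume $c>1/3$. Define $H_\eps$
as in the previous proof, with the given $\rho$ and with
$V_\eps=-\log(\rho+\eps)$. Concavity of the logarithm and
Proposition~\ref{smoothgt} yield
\begin{align*}
\sum_jn_j\big(H_\eps[u_j]+\log n_j\big)
&\geq-\log\sum_je^{-H_\eps[u_j]}\geq-\log\tr e^{-H_\eps}\\
&\geq\frac d2\log\frac{4\pi}{K(c)^2}-\log(1+\eps|Q|).
\end{align*}
Let $\eps\to0$ and use the first inequality in \eqref{eq:dominate}.
\end{proof}

\section{Optimality}\label{sec:optimal}

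\subsection{The constant in Theorem~\ref{main}}

Take $A=0$, $V=\omega|x|^2$ and $w=\omega d-\omega^2|x|^2$ with $\omega>0$.
This $w$ is the Hardy weight \eqref{eq:wg} with $g=\omega x$. We have
\[
-\Delta-cw+V=-\Delta+y^2|x|^2-c\omega d,\qquad y^2:=\omega+c\omega^2,
\]
and consequently
\begin{equation}\label{eq:oscillator}
\frac{\tr\exp(\Delta+cw-V)}{(4\pi)^{-d/2}\int e^{-V}\,dx}
=\Big(\frac{\sqrt\omega\,e^{c\omega}}{\sinh y}\Big)^d.
\end{equation}
As $\omega\to0$ the bracket equals $1+\frac12(c-\frac13)\omega+O(\omega^2)$.
Hence the best constant is at least $1$, and it is larger than $1$ if $c>1/3$.

If $c=b(y_0)/a(y_0)$, choose $\omega=a(y_0)$. Then $c\omega=b(y_0)$ and
$y^2=a(y_0)(1+b(y_0))=y_0^2$, so \eqref{eq:oscillator} equals $K(c)^d$. This
completes the proof of Theorem~\ref{main}.

\subsection{The inverse square weight}

We prove part (1) of Theorem~\ref{threshold}. The lower bounds are contained
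in Theorems~\ref{main} and~\ref{hlt}. The upper bounds rest on the
Wigner-Kirkwood expansion, which we can now derive from two inequalities.

\begin{lemma}\label{expansion}
Let $V$ be smooth and, outside a ball, equal to a constant plus a positive
multiple of $|x|^2$. Let $w\in C_0^\infty(\R^d)$ be real and
$H_h=h(-\Delta-cw)+V$. For each $\beta>0$, as $h\to0$,
\[
(4\pi\beta h)^{d/2}\tr e^{-\beta H_h}
=\int e^{-\beta V}\Big(1+\beta h\Big(cw-\frac{\beta^2}{12}|\nabla V|^2\Big)\Big)dx
+o(h).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:wigner} with $g=\beta\nabla V/2$, the left side is at most
\[
\int\exp\Big(-\beta V+\beta h\Big(cw-\frac\beta6\Delta V
+\frac{\beta^2}{12}|\nabla V|^2\Big)\Big)dx.
\]
By Feynman's bound \eqref{eq:feynman}, it is at least
\[
\int\exp\Big(-\beta V+\beta h\Big(cw-\frac\beta{12}\Delta V\Big)-Ch^2\Big)dx,
\]
because $\Delta^2V$ and $\Delta w$ are bounded. We expand both integrals by
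dominated convergence and use
$\int e^{-\beta V}\Delta V\,dx=\beta\int e^{-\beta V}|\nabla V|^2\,dx$.
\end{proof}

Let $R>1$. We choose $w\in C_0^\infty(\R^d)$ with $0\leq w\leq w_{\rm H}$ and
$w=w_{\rm H}$ on the annulus $1\leq|x|\leq R$, and we put
\[
\Lambda_R:=\int_{1\leq|x|\leq R}w_{\rm H}|x|^{2-d}\,dx
=\frac{(d-2)^2}4\,|\Sph^{d-1}|\log R.
\]
Suppose that the semiclassical bound holds for $-\Delta-cw_{\rm H}$ and all
potentials. By scaling it holds for $h(-\Delta-cw_{\rm H})$, with an extra
factor $h^{-d/2}$. By the variational principle it then holds for $H_h$.

\emph{The case $\gamma=\infty$.} Lemma~\ref{expansion} with $\beta=1$ implies
\begin{equation}\label{eq:necessary}
c\int w\,e^{-V}\,dx\leq\frac1{12}\int|\nabla V|^2e^{-V}\,dx.
\end{equation}
Take $V=(d-2)\log|x|$ on the annulus. Continue it smoothly into the unit
ball, independently of $R$. For $|x|\geq R$ continue it as
$(d-2)\log R+\psi(|x|/R)$, with a fixed $\psi$ such that
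Lemma~\ref{expansion} applies. The two regions off the annulus contribute an
amount independent of $R$ to the right side of \eqref{eq:necessary}. Thus
$c\Lambda_R\leq\Lambda_R/3+O(1)$, and $R\to\infty$ gives $c\leq1/3$.

\emph{The case $\gamma<\infty$.} Here $p=\gamma+d/2\geq3$. By assumption the
functions
\[
m_h(\mu):=\frac{(4\pi)^{d/2}}{h\,\Gamma(\gamma+1)}
\Big(L^\cl_{\gamma,d}\int(\mu-V)_+^p\,dx-h^{d/2}\tr(H_h-\mu)_-^\gamma\Big)
\]
are non-negative. For $h\leq1$ they are supported in a common half-line. By
Lemma~\ref{expansion},
\[
\lim_{h\to0}\int_\R m_h(\mu)e^{-\beta\mu}\,d\mu
=\beta^{-p}\int e^{-\beta V}\Big(\frac{\beta^2}{12}|\nabla V|^2-cw\Big)dx
\]
for all $\beta>0$. By the continuity theorem for Laplace transforms
\cite[Ch.~XIII.1]{Fe}, the limit is the transform of a positive measure. It
is also the transform of
\[
m(\mu)=\int_{\{V<\mu\}}\Big(\frac{(\mu-V)^{p-3}|\nabla V|^2}{12\,\Gamma(p-2)}
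-\frac{c\,w\,(\mu-V)^{p-1}}{\Gamma(p)}\Big)dx.
\]
This function is continuous. (For $p=3$ one uses that $\nabla V=0$ almost
everywhere on each level set of $V$.) By uniqueness of Laplace transforms,
$m(0)\geq0$, that is,
\begin{equation}\label{eq:necessary2}
c\int w\,V_-^{p-1}\,dx
\leq\frac{(p-1)(p-2)}{12}\int_{\{V<0\}}V_-^{p-3}|\nabla V|^2\,dx.
\end{equation}
Now take $V=-|x|^{-\alpha}$ on the annulus, with $\alpha=(d-2)/(p-1)$.
Continue it by a fixed function in the unit ball and by
$R^{-\alpha}\psi(|x|/R)$ for $|x|\geq R$, again such that
Lemma~\ref{expansion} applies. On the annulus $V_-^{p-1}=|x|^{2-d}$ and
$V_-^{p-3}|\nabla V|^2=\alpha^2|x|^{-d}$. The remaining contribution to the
right side of \eqref{eq:necessary2} does not depend on $R$. Hence
\[
c\Lambda_R\leq\frac{p-2}{3(p-1)}\,\Lambda_R+O(1),
\]
and $R\to\infty$ proves \eqref{eq:threshold}.

\subsection{Fractional powers}

We prove part (2) of Theorem~\ref{threshold}. The reason for the different
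behavior is that the Hardy term is now of order $h^{2s}$, which is larger
than the quantum correction.

A semiclassical bound for some $\gamma$ would imply the one for the
exponential, by integration as in the introduction. So it suffices to treat
the exponential. Fix $w\in C_0^\infty(\R^d)$ with $0\leq w\leq c|x|^{-2s}$ and
$w\not\equiv0$, and let
\[
Z_h(\lambda):=\tr\exp\big(-h^{2s}(-\Delta)^s-|x|^2+\lambda w\big),\qquad
Z_h^\cl:=\frac{\int e^{-|\xi|^{2s}}\,d\xi}{(4\pi h^2)^{d/2}}.
\]
The number $Z_h^\cl$ is the phase space integral corresponding to $Z_h(0)$.
By scaling and the variational principle, it is enough to show that
$Z_h(h^{2s})>Z_h^\cl$ for small $h$.

The operator $h^{2s}(-\Delta)^s+|x|^2$ is unitarily equivalent to
$-h^2\Delta_\xi+|\xi|^{2s}$. By concavity,
$e^{h^2\Delta/12}|\xi|^{2s}\leq(|\xi|^2+dh^2/6)^s$. Moreover,
\[
h^{-2s}\big((|\xi|^2+dh^2/6)^s-|\xi|^{2s}\big)
\]
is bounded by $(d/6)^s$ and, since $s<1$, tends to zero for $\xi\neq0$. Thus
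\eqref{eq:feynman} and dominated convergence give
\[
Z_h(0)\geq\big(1-o(h^{2s})\big)Z_h^\cl.
\]
The Golden-Thompson inequality $\tr e^{-X-Y}\leq\tr e^{-X/2}e^{-Y}e^{-X/2}$
gives
\[
Z_h(-1)\leq(1-\eta)Z_h^\cl,\qquad
\eta:=\pi^{-d/2}\int e^{-|x|^2}(1-e^{-w})\,dx>0.
\]
Since $Z_h$ is convex,
\[
Z_h(h^{2s})\geq(1+h^{2s})Z_h(0)-h^{2s}Z_h(-1)
\geq\big(1+\eta h^{2s}-o(h^{2s})\big)Z_h^\cl.
\]
This completes the proof of Theorem~\ref{threshold}.

\begin{appendix}

\section{Feynman's Lower Bound}

We recall the argument of \cite{FH}. Let $U$ be continuous, bounded below and
of polynomial growth. Then
\begin{equation}\label{eq:feynman}
\tr e^{h\Delta-U}\geq(4\pi h)^{-d/2}
\int_{\R^d}\exp\big(-e^{h\Delta/12}U\big)\,dx.
\end{equation}
Indeed, let $(B_t)_{0\leq t\leq1}$ be a Brownian bridge whose independent
components have covariance $2h(\min\{t,t'\}-tt')$. By the Feynman-Kac formula
\[
\tr e^{h\Delta-U}=(4\pi h)^{-d/2}\,\mathbb E\int_{\R^d}
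\exp\Big(-\int_0^1U(x+B_t)\,dt\Big)dx.
\]
A translation in $x$ replaces $B_t$ by $B_t-\int_0^1B_{t'}\,dt'$. For every
$t$ this is a centered Gaussian vector whose components have variance $h/6$.
Now interchange the expectation with the $x$-integral and apply Jensen's
inequality.

\end{appendix}

\end{document}
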